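# The stationary distribution of the multistable stochastic Wilson–Cowan model, to all orders and for arbitrary feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the master equation of the stochastic Wilson–Cowan model with $N$ excitatory and $M=\gamma N$ inhibitory neurons. For arbitrary couplings we obtain in closed form the exponential rate of the stationary excitatory distribution as $\gamma\to0$. We then prove an expansion of the joint stationary distribution to any order $k$, with an error $O(N/M^k)$ in its logarithm that is uniform over all states. The expansion requires simple fixed points and quickly relaxing inhibition. It holds for any $\gamma$ and any couplings if the inhibitory rates are large, and for small $\gamma$ under an explicit non-degeneracy condition. The feedback on the inhibitors need not be weak. In this regime the excitatory distribution of a large system has exactly one peak per stable fixed point. With any positive feedback, lowering $\gamma$ raises the barriers between the peaks.

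## 1. Introduction

Cortical circuits are often described through the fractions of excitatory and inhibitory neurons that are active at a given time. The Wilson–Cowan (WC) equations [1] are the standard model at this level, and they can have several stable states. A finite population is noisy, however. When the model is written as a birth and death process [2,3], the activity switches among those states, and its long-time statistics is a distribution with several peaks. With two populations detailed balance fails, which makes this distribution hard to compute.

Zankoc, Biancalani, Fanelli and Livi [4] approached the problem through a pair of Langevin equations. They removed the feedback $\omega_{IE}$ on the inhibitors, assumed a short inhibitory correlation time, and treated the inhibitors as white noise. This gave an approximate distribution, which they extended to weak feedback by a numerically tested iteration. Their inhibitory noise grows like $1/\gamma$, and they argued that it can create bistability. The approximations come without error bounds. The recent review [5] also illustrates the bimodal distribution by simulation.

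Other work goes beyond the diffusion approximation. Formal WKB calculations cover a single neural population [3], hybrid models [6,7], and systems with a fast species [8,9]. Large deviation theory describes slow–fast trajectories through an effective Hamiltonian [10,11]. Formal prefactors for irreversible diffusions are derived in [12], and rigorous expansions of invariant densities are classical for one attractor [13]. For two wells, the closest rigorous result we know is [14, Theorem 2.1]. It gives the leading prefactor for a diffusion, without a rate of convergence, and it assumes that the quasipotential is globally smooth. That assumption generally fails without detailed balance [15].

Here we treat the exact jump process, with any number of attractors and any $\omega_{IE}$. We first compute the exponential rate of the distribution when inhibitors are scarce. For short inhibitory correlation time we then prove that the quasipotential is smooth, saddles included, and we determine the distribution to all orders. The idea is to construct a measure that is exactly stationary for slightly modified firing rates. We combine three classical tools: the representation of currents by cycles [16], Fenichel's theory [17], and the entrywise stability of stationary distributions [18,19].

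Section 2 defines the model. Section 3 treats the limit $\gamma\to0$ (Theorem 1). Section 4 proves the main result, the expansion at finite $\gamma$ (Theorem 2). Section 5 derives its consequences for peaks and barriers (Theorem 3), and Section 6 concludes.

## 2. The stochastic Wilson–Cowan model

Let $n\in\{0,\dots,N\}$ and $m\in\{0,\dots,M\}$ count the active excitatory and inhibitory neurons, and put $x=n/N$, $y=m/M$. The jumps $n\to n+1$, $n\to n-1$, $m\to m+1$, $m\to m-1$ have rates $T_1$, $T_2$, $T_3/\theta$, $T_4/\theta$, where

$$T_1=(1-x)f_E,\qquad T_2=\alpha_Ex,\qquad T_3=(1-y)f_I,\qquad T_4=\alpha_Iy. \tag{1}$$

The firing rates $f_E$ and $f_I$ are evaluated at the currents

$$s_E=\omega_{EE}x-\omega_{EI}y+h_E,\qquad s_I=\omega_{IE}x-\omega_{II}y+h_I .$$

They are $C^\infty$ and positive, with positive derivatives. The weights are non-negative, and $\omega_{EI},\alpha_E,\alpha_I>0$. The master equation of [4] has $\theta=1$; the factor $\theta$ only displays the overall scale of the inhibitory rates.

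Write $A=T_1-T_2$, $B=T_1+T_2$, $C=T_3-T_4$ and $D=T_3+T_4$. With time measured in units of $N$, the deterministic limit is

$$\dot x=A,\qquad \tau\dot y=C,\qquad \tau=\gamma\theta .$$

The short correlation time assumed in [4] thus corresponds to small $\tau$.

Since $\partial_yC<0$, the equation $C=0$ has a unique solution $\bar y(x)\in(0,1)$. The fixed points are $(x_i,\bar y(x_i))$, where $x_i\in(0,1)$ are the zeros of $\bar A(x)=A(x,\bar y(x))$. For small $\tau$ a fixed point is stable if $\bar A'(x_i)<0$ and is a saddle if $\bar A'(x_i)>0$.

Let $\Pi(n,m)$ be the stationary distribution and $P(n)=\sum_m\Pi(n,m)$. No net current flows between neighbouring values of $n$, so

$$\alpha_E(x+1/N)\,P(n+1)=(1-x)\,\mathbb E[f_E\mid n]\,P(n). \tag{2}$$

## 3. Analytic form of the distribution: the limit $\gamma\to0$

In this Section $\theta$ is fixed, $M\to\infty$ and $M/N\to0$. Nothing further is assumed about the couplings or the fixed points. For $0<x<1$ let

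$$h(x,y,p)=T_1(e^p-1)+T_2(e^{-p}-1)-K/\theta,\qquad K=(\sqrt{T_3}-\sqrt{T_4})^2 .$$

Then $\max_yh$ is the effective Hamiltonian suggested by slow–fast theory [10,11]. The zeros $p_-\le0\le p_+$ of $h$ are

$$p_\pm(x,y)=\frac12\ln\frac{T_2}{T_1}\pm\operatorname{arccosh}\frac{B+K/\theta}{2\sqrt{T_1T_2}} . \tag{3}$$

The zeros of $\max_yh$ are therefore $I_+=\min_yp_+$ and $I_-=\max_yp_-$. At least one of them vanishes, because $h(x,\bar y,0)=0$. Define $W$ by

$$W'(x)=\min_yp_+(x,y)+\max_yp_-(x,y),\qquad \min W=0. \tag{4}$$

**An effective firing rate.** It is useful to rewrite (4). Put

$$\varphi_x(G)=\frac1G\max_y\,[Gf_E-K/\theta],\qquad \varphi_x(0)=f_E(x,\bar y).$$

This is the chord slope of a convex function that vanishes at $G=0$. It is continuous and non-decreasing, and lies between the extreme values of $f_E$. Hence, for each $x\in[0,1]$, the equations

$$f_{\rm eff}=\varphi_x(g),\qquad g=\alpha_Ex/f_{\rm eff}-(1-x) \tag{5}$$

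have a unique solution $f_{\rm eff}(x)$, $g(x)$. With $G=(1-x)(e^p-1)$ we have $\max_yh=G[\varphi_x(G)-\alpha_Ex/(G+1-x)]$. This identity and (5) give

$$W'=\ln\frac{\alpha_Ex}{(1-x)f_{\rm eff}},\qquad \bar A=-g\Big[\varphi_x(g)+(1-x)\frac{\varphi_x(g)-\varphi_x(0)}{g}\Big]. \tag{6}$$

So $W'$ is integrable, and both $W'$ and $g$ have the sign of $-\bar A$.

**Crossing a thin slab.** Take $x=n/N\in[\delta,1-\delta]$ and $\ell=\lfloor\epsilon N\rfloor$, with $\epsilon<\delta/2$. Let $Q_+(m)$ be the probability of reaching level $n+\ell$ before level $n$, starting from $(n+1,m)$. Let $Q_-(m)$ be the probability of the opposite crossing, starting from $(n+\ell-1,m)$. Crossings alternate in direction, so their stationary rates agree:

$$\sum_m\Pi(n,m)\,T_1Q_+(m)=\sum_m\Pi(n+\ell,m)\,T_2Q_-(m). \tag{7}$$

We claim that, uniformly in $x$ and $m$,

$$\ell^{-1}\ln Q_\pm(m)\to\mp I_\pm(x), \tag{8}$$

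where $\epsilon\to0$ is taken after the limit in $N$ and $M$. By exchanging $T_1$ and $T_2$ it suffices to treat $Q_+$. Fix $\zeta>0$, let $j$ be the distance from level $n$, and let $\mathcal G$ be the generator.

For the upper bound we may assume $I_+>2\zeta$, since $Q_+\le1$. Put $p=I_+-\zeta$. Uniform convexity in $p$ gives $h(x,y,p)\le-c\zeta^2$ for all $y$. Let $\sigma(y)$ be $\frac12\ln(T_4/T_3)$, evaluated at $x$ and truncated to $[-b,b]$. For large $b$,

$$T_3(e^\sigma-1)+T_4(e^{-\sigma}-1)\le-K+c\theta\zeta^2/2 .$$

The function $\psi=\exp[pj+\sum_{i<m}\sigma(i/M)]$ then satisfies $\mathcal G\psi/\psi\le-c\zeta^2/2+O(\epsilon+1/M)\le0$ in the slab. Optional stopping gives $Q_+\le e^{-p(\ell-1)+2bM}$, and $M/\ell\to0$.

For the lower bound choose $y_0$ with $p_+(x,y_0)\le I_++\zeta$. By uniform continuity, $y_0$ can be kept at a fixed distance from $0$ and $1$. Let $t_1,\dots,t_4$ be the values of (1) at $(x,y_0)$, and let $\lambda$ be the arccosh in (3) at that point. Label by $i=0,\dots,L$ a window of values of $m$ around $My_0$, and set

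$$\psi=(t_2/t_1)^{j/2}\sinh[(\lambda+\zeta)j]\;(t_4/t_3)^{i/2}\sin(\pi i/L).$$

For the generator with rates frozen at $(x,y_0)$, this is an eigenfunction with eigenvalue

$$2\sqrt{t_1t_2}\,[\cosh(\lambda+\zeta)-\cosh\lambda]-2\theta^{-1}\sqrt{t_3t_4}\,[1-\cos(\pi/L)].$$

Fix $L$ so large that the eigenvalue is positive. The true rates differ from the frozen ones by $O(\epsilon+L/M)$. At interior points of the box $0\le j\le\ell$, $0\le i\le L$, neighbouring values of $\psi$ are at most a constant times $\psi$. Hence $\mathcal G\psi\ge0$ there.

As $\psi$ vanishes on every side except $j=\ell$, optional stopping gives $Q_+\ge c\,e^{-\ell(I_++2\zeta)}$ from the centre of the window. From any other $m$, the centre is reached by inhibitory jumps alone with probability at least $e^{-c'M}$, because each required jump has a rate bounded below. Letting $\zeta\to0$ proves (8).

Equations (7) and (8) give $\ln[P(n+\ell)/P(n)]=-\ell[W'(x)+o(1)]$. We add this relation over consecutive slabs. By (2), an incomplete slab contributes $O(N\epsilon)$, and the two end intervals contribute $O(N\delta\ln(1/\delta))$. We let $\epsilon\to0$, then $\delta\to0$, and normalise. This proves the following.

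**Theorem 1.** *For arbitrary couplings, as $M\to\infty$ and $M/N\to0$,*

$$\max_{0\le n\le N}\big|N^{-1}\ln P(n)+W(n/N)\big|\to0 .$$

We can compare this with the formula of [4], for $\theta=1$ and $\omega_{IE}=0$. With the factor $1/N$ restored in its diffusion coefficient, that formula replaces $W'$ by

$$-2\bar A/\Gamma,\qquad \Gamma=B+\frac{D(\partial_yA)^2}{2\gamma|\partial_yC|}.$$

Its barriers vanish as $\gamma\to0$, whereas the true barriers converge to those of $W$, which are positive.

The discrepancy is already visible near a fixed point. Using $K\simeq(\partial_yC)^2(y-\bar y)^2/2D$, one finds

$$\max_yh=p\bar A+\tfrac12p^2\Gamma_0+O(p^3),\qquad \Gamma_0=B+\theta D(\partial_yA/\partial_yC)^2 .$$

The inhibitory term in $\Gamma_0$ equals the one in $\Gamma$ times $2\gamma/|\partial_yC|$, which is twice the correlation time. This factor is needed when coloured noise is replaced by white noise, and it cancels the divergence.

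## 4. Extending the analysis to finite $\gamma$ and to all orders

From now on the zeros $x_i$ of $\bar A$ are assumed simple. The pair $(\gamma,\theta)$ ranges over a small neighbourhood, in the quadrant $\gamma,\theta\ge0$, of a *base point* $(\gamma_*,\theta_*)$ of one of two kinds.

- **(a) Few inhibitors.** Here $\gamma_*=0$ and $\theta_*>0$. We require that, for each $x\in[0,1]$, the function $y\mapsto g(x)f_E-K/\theta_*$ have a unique maximiser $Y(x)$, with negative second derivative.
- **(b) Fast inhibitors.** Here $\theta_*=0$ and $\gamma_*\ge0$ is arbitrary. There is no further condition. We set $Y=\bar y$ and $\varphi_x\equiv f_E(x,\bar y)$, and define $f_{\rm eff}$ and $g$ by (5).

The maximiser in (a) is interior, because of the square roots in $K$. Condition (a) holds, for example, when $\omega_{EI}$ is small, whatever the other weights. Indeed $g$ stays bounded and $K$ has a unique, non-degenerate minimum. In both cases the implicit function theorem makes $f_{\rm eff}$, $g$ and $Y$ smooth. By (6), $g$ has simple zeros, exactly at the $x_i$.

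Below, "smooth" means $C^r$ jointly in $(x,y)\in[0,1]^2$ and $(\gamma,\theta)$. The order $r$ can be made as large as needed by shrinking the neighbourhood, and each of the finitely many steps loses finitely many derivatives. Fix $k\ge1$ and put $\mu=1/M$.

**An exact stationarity condition.** Consider the measure $w=\binom Nn\binom Mm\rho(x,y)$. Introduce the stream function $\Omega=\binom{N-1}n\binom{M-1}m a(x,y)\rho(x,y)$, which is zero unless $0\le n<N$ and $0\le m<M$.

Suppose that the net current of $w$ from $(n,m)$ to $(n+1,m)$ is $\Omega(n,m)-\Omega(n,m-1)$, and that the net current to $(n,m+1)$ is $\Omega(n-1,m)-\Omega(n,m)$. The divergence then vanishes at every site, including the boundary, so $w$ is stationary. After cancelling binomial coefficients, the two conditions read

$$f_E-\alpha_E\frac{\rho(x+\gamma\mu,y)}{\rho(x,y)}=(1-y)a-y\frac{(a\rho)(x,y-\mu)}{\rho(x,y)}\qquad(n<N), \tag{9}$$

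$$\frac1\theta\Big[f_I-\alpha_I\frac{\rho(x,y+\mu)}{\rho(x,y)}\Big]=x\frac{(a\rho)(x-\gamma\mu,y)}{\rho(x,y)}-(1-x)a\qquad(m<M). \tag{10}$$

We shall solve them up to $O(\mu^{k+1})$.

To keep (10) regular at $\theta=0$, we factor out the equilibrium of the inhibitors at frozen $x$. Let $U_0=\int_0^y\ln(f_I/\alpha_I)\,dy'$ and $U_j=\beta_j\partial_y^jU_0$, where $t/(e^t-1)=\sum\beta_jt^j$. For $U=\sum_{j\le k}\mu^jU_j$, Taylor's formula gives

$$\hat f_I:=\alpha_Ie^{M[U(x,y+\mu)-U(x,y)]}=f_I+O(\mu^{k+1}).$$

We replace $f_I$ by $\hat f_I$ in (10) and seek

$$\rho=\exp\{N[F(x)+\gamma U+\tau S(x,y)]\},\qquad (F,S,a)=\sum_{j\le k}\mu^j(F_j,S_j,a_j).$$

Put $u=F'+\tau\partial_xS$ and $v=\partial_yS$. Each ratio of values of $\rho$ is the exponential of plus or minus an average, over one lattice edge, of $u+\gamma\partial_xU$ or of $\theta v+\partial_yU$. The left side of (10) becomes $\hat f_I(1-e^{\theta\bar v})/\theta$, where $\bar v$ is the edge average of $v$. Both equations therefore have Taylor expansions in $\mu$ with smooth coefficients and uniform remainders.

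At order zero they are

$$E_1+aG_2=0,\qquad E_2-aG_1=0, \tag{11}$$

where, with $\xi=e^{u+\gamma\partial_xU_0}$,

$$E_1=f_E-\alpha_E\xi,\qquad G_1=\frac x\xi-(1-x),$$

$$E_2=f_I\frac{1-e^{\theta v}}\theta,\qquad G_2=\frac{T_4e^{-\theta v}-T_3}{f_I}.$$

Eliminating $a$ gives the Hamilton–Jacobi equation

$$H(x,y,u,v):=E_1G_1+E_2G_2=0 . \tag{12}$$

With subscripts denoting derivatives, its characteristics are

$$\dot x=\tau H_u,\qquad \dot u=-\tau H_x,\qquad \dot y=H_v,\qquad \dot v=-H_y, \tag{13}$$

where $H_u=\alpha_E(1-x)\xi-xf_E/\xi$ and $H_v=T_3e^{\theta v}-T_4e^{-\theta v}$. These expressions show that $(x,y)$ cannot leave the unit square in forward time. Above each fixed point lies a point $z_i$ with $E_1=E_2=G_1=G_2=0$. It is an equilibrium of (13), at which $H=0$ and $dH=0$.

**The solution at the base point.** Here $(x,u)$ is frozen. Let $u_*(x)$ be the value of $u$ for which $\alpha_E\xi=f_{\rm eff}(x)$ at $y=Y(x)$.

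In case (a), $\min_vH=E_1G_1-K/\theta$. For $u$ near $u_*(x)$ this has a non-degenerate maximum in $y$, which gives a hyperbolic saddle of the $(y,v)$ system. For $u=u_*(x)$, equation (12) becomes

$$T_3e^{\theta v}+T_4e^{-\theta v}=\mathcal T,\qquad \mathcal T:=D-\theta g\,(f_E-f_{\rm eff}). \tag{14}$$

By condition (a), $\mathcal T>0$, and $\mathcal T^2-4T_3T_4$ is $(y-Y)^2$ times a positive smooth function. The stable manifold of the saddle is therefore

$$H_v=\operatorname{sgn}(Y-y)\sqrt{\mathcal T^2-4T_3T_4},\qquad e^{\theta v}=\frac{\mathcal T+H_v}{2T_3}=\frac{2T_4}{\mathcal T-H_v}.$$

The two expressions for $e^{\theta v}$ show that $v$ is smooth up to $y=0$ and $y=1$, respectively.

In case (b), $H=E_1G_1+vC$. The $(y,v)$ system has a saddle at $y=\bar y$, with eigenvalues $\pm\partial_yC$. For $u=u_*(x)$ its stable manifold is $v=-E_1G_1/C$. This is smooth because $E_1$ vanishes at $\bar y$.

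In both cases we obtain a smooth surface over the square, and it extends slightly beyond the square. It has three properties.

1. On the surface, $H_v=-\kappa\,(y-Y)$ with $\kappa$ smooth and positive.
2. The value of $H$ at the saddle, as a function of $(x,u)$, is $G_1[\varphi_x(G_1)-\alpha_E\xi]$. The bracket has negative $u$-derivative and vanishes on $u=u_*(x)$, where $G_1=g(x)$. The zero set is thus regular along this curve, except for transversal crossings at the $x_i$. Along the curve, $H_u$ is a positive smooth multiple of $\bar A$.
3. On the surface, $(G_1,G_2)$ vanishes only at the fixed points, and its Jacobian there is invertible. In case (a) this holds because $G_1=g(x)$, while $v=0$ and $G_2=-C/f_I$ on $x=x_i$. In case (b) it holds because $G_2=-C/f_I$, while $G_1=g(x)$ on $y=\bar y$.

**Continuation to $\tau>0$.** We use Fenichel's theorem [17, Theorem 9.1] in the following form. Consider a $C^\infty$ system whose slow variables have velocities proportional to $\tau$. Suppose that at $\tau=0$ it has a compact graph of equilibria over the slow variables, hyperbolic in the fast directions. For each finite $r$ and small $\tau$, this graph continues to a locally invariant graph $\mathcal M$ that contains all nearby equilibria. The local stable manifolds continue to fibres over $\mathcal M$, which the flow carries into one another along with their base points. The graph and the fibres are $C^r$ jointly in all variables, including $\tau$.

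We apply this to the saddles just found, with slow variables $(x,u,\gamma,\theta)$ and with $\tau$ independent, and afterwards set $\tau=\gamma\theta$.

The points $z_i$ lie on $\mathcal M$. By property 2 they are non-degenerate saddle points of $H|_{\mathcal M}$, and their critical value is exactly zero. The crossings therefore persist. We use the Morse lemma with parameters near the $z_i$ and the implicit function theorem elsewhere. The branch $u=u_*(x)$ then continues to a smooth curve $\mathcal C\subset\mathcal M\cap\{H=0\}$ through all the $z_i$. Since $H$ is conserved, the flow is tangent to $\mathcal C$.

We keep the notation $y=Y(x)$ for the projection of $\mathcal C$, and write $\nu(x)$ for the value of $H_u$ on it. By property 2, and because $\nu(x_i)=0$, the function $\nu$ is still a positive smooth multiple of $\bar A$.

Take the fibres over $\mathcal C$ and extend them by flowing backwards for a fixed time. At the base point this covers the whole surface found above, by property 1. For nearby parameters it gives a smooth graph $(u(x,y),v(x,y))$ over the square, to which the flow is tangent.

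On this graph the variable $z=y-Y(x)$ obeys $\dot z=-\kappa z$, because $\{z=0\}$ is invariant. By continuity $\kappa\ge\kappa_0>0$. Every orbit thus approaches $\mathcal C$, and $H=0$ on the graph.

Tangency gives $\tau H_uu_x+H_vu_y=-\tau H_x$, while differentiating $H=0$ gives $H_x+H_uu_x+H_vv_x=0$. Hence $H_v(u_y-\tau v_x)=0$. Since $H_v$ vanishes only on a curve, $u_y=\tau v_x$. It follows that

$$F_0'=u(x,0),\qquad S_0=\int_0^yv\,dy'$$

define a smooth solution of (12) on the whole square. Property 3 persists, because the zeros are non-degenerate and the $z_i$ remain on the graph.

**Two linear problems.** All coefficients are now evaluated on this solution.

*Division.* If smooth functions satisfy $X_1G_1+X_2G_2=0$, then $X_1=\tilde aG_2$ and $X_2=-\tilde aG_1$ for a smooth $\tilde a$. Away from the fixed points this is immediate. Near one of them, take $(G_1,G_2)$ as coordinates. Then $X_1$ vanishes on $\{G_2=0\}$, so $X_1/G_2$ is smooth. Applying this to (12) gives a smooth $a_0$ solving (11).

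*Transport.* If $J$ is smooth and vanishes at the fixed points, then

$$H_u(\tilde F'+\tau\partial_x\tilde S)+H_v\,\partial_y\tilde S=J \tag{15}$$

has a smooth solution $\tilde F(x)$, $\tilde S(x,y)$. To construct it, let $\phi_t$ be the flow of $(\tau H_u,H_v)$ on the square, and put

$$\tilde F'(x)=\frac{J(x,Y(x))}{\nu(x)},\qquad \tilde S=-\int_0^\infty(J-H_u\tilde F')\circ\phi_t\,dt .$$

The quotient is smooth, because its numerator vanishes at the simple zeros of $\nu$. The function $J-H_u\tilde F'$ then equals $z$ times a smooth function. So the integral converges, and it solves (15) once it is known to be smooth.

In the coordinates $(x,z)$, the symmetric part of the linearised vector field is bounded above by $c(\tau+e^{-\kappa_0t})$. The linearised flow from time $t'$ to time $t$ is therefore $O(e^{c\tau(t-t')})$. Derivatives of $\phi_t$ in the initial point and in the parameters solve the same linear equation, forced by polynomials in lower derivatives. By induction, those of order at most $r$ are $O((1+t)^{c_r}e^{c_r\tau t})$. The derivatives of $z(t)=z(0)\exp(-\int_0^t\kappa\circ\phi_{t'}\,dt')$ obey bounds of the same form with an extra factor $e^{-\kappa_0t}$. For small $\tau$ the integral thus converges in $C^r$.

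**Higher orders.** Suppose that (9) and (10) have been solved below order $\mu^j$. Put $u_j=F_j'+\tau\partial_xS_j$ and $v_j=\partial_yS_j$. The equations at order $\mu^j$ are the linearisation of (11), with known smooth right-hand sides $J_1$ and $J_2$:

$$(\partial_uE_1)u_j+a_0(\partial_vG_2)v_j+a_jG_2=J_1,$$

$$(\partial_vE_2)v_j-a_0(\partial_uG_1)u_j-a_jG_1=J_2 .$$

Multiply them by $G_1$ and $G_2$, add, and use (11). The result is

$$H_uu_j+H_vv_j=G_1J_1+G_2J_2 .$$

The right side automatically vanishes at the fixed points, so transport provides $F_j$ and $S_j$. Division then provides $a_j$ solving both equations. After order $k$, the differences $R_1$ and $R_2$ between the left and right sides of (9) and (10) are uniformly $O(\mu^{k+1})$.

**From the residual to the distribution.** The measure $w$ is exactly stationary for the firing rates $f_E-R_1$ and $\hat f_I-\theta R_2$. For large $M$ these are positive, and each transition rate differs from the true one by a factor $e^{O(\mu^{k+1})}$.

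By the Markov chain tree theorem [18, Chapter 6, Lemma 3.1], the stationary weight of a state is proportional to the sum, over spanning trees directed towards it, of the product of the rates along the tree. Each tree has at most $3NM$ edges. As in [19], it follows that $\Pi$ and the normalised $w$ differ at every site by a factor $e^{O(NM\mu^{k+1})}=e^{O(N\mu^k)}$. Dropping the term $j=k$ from $\rho$ causes an error of the same order. Writing

$$\Phi_j=F_j(x)+\gamma\,(U_j+\theta S_j),$$

we have proved our main result.

**Theorem 2.** *Assume that $\bar A$ has simple zeros, fix a base point of kind (a) or (b), and let $k,r\ge1$. There are a neighbourhood of the base point, constants $c$ and $M_0$, and $C^r$ functions $\Phi_j(x,y;\gamma,\theta)$ such that*

$$\Pi(n,m)=\frac1Z\binom Nn\binom Mm\exp\Big\{N\sum_{j=0}^{k-1}\frac{\Phi_j(x,y)}{M^j}+\mathcal E(n,m)\Big\},\qquad |\mathcal E|\le\frac{cN}{M^k}. \tag{16}$$

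*This holds for all $0\le n\le N$ and $0\le m\le M$, whenever $M\ge M_0$, $\theta>0$ and $(M/N,\theta)$ lies in the neighbourhood. The constant $Z$ normalises the expression with $\mathcal E$ omitted.*

At fixed $\gamma$, two terms give every stationary probability with relative error $O(1/N)$. This includes the saddles, the boundary of the square, and the relative weights of the attractors.

The Taylor coefficients of the $\Phi_j$, in $\gamma$ for case (a) and in $\theta$ for case (b), are obtained by quadratures. Each solves (15) with $\tau=0$: one sets $y=Y(x)$ to find $\tilde F'$, then divides by $H_v$ and integrates in $y$. In case (a), for any $\eta>0$, finitely many quadratures therefore give $\Pi$ up to a factor $1+o(1)$ throughout $N^\eta\le M\le N^{1-\eta}$.

## 5. Shape of the distribution and the role of $\gamma$

By (16) and Stirling's formula, at fixed $\gamma$ the function $-N^{-1}\ln\Pi$ converges, up to a constant, to

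$$V=x\ln x+(1-x)\ln(1-x)+\gamma[y\ln y+(1-y)\ln(1-y)]-\Phi_0 .$$

Put $p=\partial_xV$ and $q=\partial_yV/\gamma=\ln(T_4/T_3)-\theta v$. Then $G_1=(1-x)(e^p-1)$ and $G_2=(1-y)(e^q-1)$, and (12) becomes

$$T_1(e^p-1)+T_2(e^{-p}-1)+\theta^{-1}[T_3(e^q-1)+T_4(e^{-q}-1)]=0. \tag{17}$$

**Counting the peaks.** The function $G_2(x,\cdot)$ is negative at $y=0$ and positive at $y=1$. It has a single zero $y_c(x)$, which is simple. It suffices to check this at the base point. In case (a) it follows from $E_1=-a_0G_2$ and $\partial_yE_1=\partial_yf_E<0$. In case (b) it follows from $G_2=-C/f_I$. Thus $V(x,\cdot)$ has a unique non-degenerate minimum, at $y_c(x)$.

Since $E_1=0$ there,

$$\chi(x):=A(x,y_c(x))=-\alpha_E\xi\,G_1(x,y_c(x)).$$

By property 3, $\chi$ has simple zeros, exactly at the $x_i$. As $\chi(0)>0$, it has the sign of $\bar A$.

Let $\mathcal S=\sum_{j<k}\mu^j(U_j+\theta S_j)$. For real $x$, let $\langle\cdot\rangle_x$ be the average over $m$ with weights $\binom Mm e^{M\mathcal S}$. Laplace's method gives, uniformly, $\langle f_E\rangle_x\to f_E(x,y_c)$ and

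$$\frac d{dx}\langle f_E\rangle_x=\langle\partial_xf_E\rangle_x+M\operatorname{Cov}_x(f_E,\partial_x\mathcal S)\to\partial_xf_E-\frac{q_x}{q_y}\partial_yf_E=\frac d{dx}f_E(x,y_c).$$

If $M\ge N^\eta$, choose $k>2/\eta$. Then (16) gives $\mathbb E[f_E\mid n]=\langle f_E\rangle_x+o(1/N)$. By (2), $P(n+1)-P(n)$ has the sign of $d_n=(1-x)\mathbb E[f_E\mid n]-\alpha_E(x+1/N)$, and we have shown that

$$d_n=\chi(x)+o(1),\qquad N(d_{n+1}-d_n)=\chi'(x)+o(1).$$

So $d_n$ changes sign exactly once near each $x_i$, and nowhere else.

**Dependence on $\gamma$.** Differentiating (17) in $\gamma$ gives $\tau H_u\,\partial_xV_\gamma+H_v(\partial_yV_\gamma-q)=0$, where $V_\gamma=\partial_\gamma V$. On the invariant curve $H_v=\tau\nu Y'$, and hence

$$\frac d{dx}V_\gamma(x,Y(x))=q(x,Y(x))\,Y'(x). \tag{18}$$

By continuity this also holds where $\tau\nu=0$.

In case (a), at $\gamma=0$, we have $p=W'$ and $\partial_yV_\gamma=q_0$. By (14),

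$$q_0=\frac12\ln\frac{T_4}{T_3}+\operatorname{sgn}(y-Y)\operatorname{arccosh}\frac{\mathcal T}{2\sqrt{T_3T_4}} .$$

With $Y$ taken at the base point, and up to a constant, we obtain

$$V=W(x)+\gamma\Big[\int_0^xq_0(x',Y(x'))\,Y'(x')\,dx'+\int_{Y(x)}^yq_0(x,y')\,dy'\Big]+O(\gamma^2). \tag{19}$$

**The barriers.** Let $x_i$ be stable and $x_j$ an adjacent saddle. Since $y_c=\bar y$ at the fixed points, the barrier

$$\Delta=\lim_{N\to\infty}N^{-1}\ln\frac{P(\lfloor Nx_i\rfloor)}{P(\lfloor Nx_j\rfloor)}$$

is the increase of $V$ from the first fixed point to the second. The fixed points do not depend on $\gamma$, so (18) yields $\partial_\gamma\Delta=\int_{x_i}^{x_j}qY'\,dx$. The integration runs against the drift, so that $g\,dx>0$ and $\nu\,dx<0$.

On the curve, $T_4e^{-q}-T_3e^q=H_v=\tau\nu Y'$. Therefore

$$q=\frac12\ln\frac{T_4}{T_3}-\operatorname{arcsinh}\frac{\tau\nu Y'}{2\sqrt{T_3T_4}} .$$

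To integrate the first term, we differentiate $\int_{\bar y(x)}^{Y(x)}\ln(T_4/T_3)\,dy$, which vanishes at both ends. This gives the exact identity

$$\partial_\gamma\Delta=\frac{\omega_{IE}}2\int_{x_i}^{x_j}\!dx\int_{\bar y}^{Y}\frac{f_I'}{f_I}\,dy-\int_{x_i}^{x_j}Y'\operatorname{arcsinh}\frac{\tau\nu Y'}{2\sqrt{T_3T_4}}\,dx. \tag{20}$$

If $\omega_{IE}=0$, only the last term survives. It is $O(\tau)$, and it is positive unless $Y$ is constant between $x_i$ and $x_j$. A constant $Y=\bar y$ would force $v=0$ there, hence $G_2=0$ and $0=\dot v=-G_1\partial_yf_E$. That contradicts property 3.

Now let $\omega_{IE}>0$. At a base point of kind (a), the last term of (20) vanishes. Since $\partial_yf_E<0$, the maximiser defining $Y$ is such that $Y-\bar y$ has the sign of $-g$. The first term is then strictly negative, and $\partial_\gamma\Delta<0$ nearby.

In case (b), $q$ vanishes on the curve at $\theta=0$, so that $q=\theta q_1+O(\theta^2)$ there, in $C^1$. The $y$-derivative of (17), evaluated on the curve, reads

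$$G_1\partial_yf_E+\theta^{-1}[(e^q-1)\partial_yT_3+\alpha_I(e^{-q}-1)]=\gamma\nu\,\frac{dq}{dx}.$$

Letting $\theta\to0$ gives $q_1=g\,\partial_yf_E/|\partial_yC|$, and so

$$\partial_\gamma\Delta=\theta\int_{x_i}^{x_j}\frac{g\,\partial_yf_E\,\bar y'}{|\partial_yC|}\,dx+O(\theta^2).$$

This is negative for small $\theta$, because $\bar y'>0$. We collect these conclusions.

**Theorem 3.** *Under the assumptions of Theorem 2, the following hold for $\gamma,\theta>0$ close enough to the base point.*

1. *Fix $\eta>0$, on which the neighbourhood may depend. For large $N$ and $M\ge N^\eta$, the distribution $P$ has exactly one peak near each stable fixed point and no other peak. Two equal adjacent maxima count as one.*
2. *In case (a), at $\theta=\theta_*$, the joint rate function is given by (19), uniformly on the square.*
3. *If $\omega_{IE}>0$, every barrier satisfies $\partial_\gamma\Delta<0$. If $\omega_{IE}=0$, then $0<\partial_\gamma\Delta=O(\tau)$.*

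Without feedback, removing inhibitors does lower the barriers, as argued in [4], but the effect saturates. With feedback the trend is reversed. In this regime, an extra peak with no deterministic counterpart cannot persist as the system grows.

These statements vary $\gamma$ at fixed $\theta$, as the master equation of [4] does, so that fewer inhibitors are also individually faster. If the rate of each inhibitor is held fixed instead, then $\theta$ grows as $\gamma$ decreases, and (3) shows that the barriers of $W$ cannot increase.

## 6. Conclusion

We have determined the stationary distribution of the two-population WC master equation without a diffusion approximation and without assuming weak feedback. For scarce inhibitors, its exponential rate is given by (4) for all couplings. When inhibition relaxes quickly, (16) gives the full joint distribution to any order, with a uniform error bound. This precision is enough to count the peaks exactly and to find how the barriers respond to $\gamma$.

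Two limitations remain. The neighbourhoods in Theorem 2 are not quantified. The physiological ratio $\gamma=1/4$ is covered once inhibition is fast enough, but we do not certify the particular parameters simulated in [4]. Also, when condition (a) fails and $\theta$ is not small, only Theorem 1 applies. The optimal inhibitory level $Y(x)$ may then jump, and we have not determined the corrections to $W$.
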